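# THE UNIQUENESS OF THE COMPLEX METHOD OF INTERPOLATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve two inverse problems for Calderón's complex method. First, an intermediate space of a regular Banach couple is a complex interpolation space, up to Gagliardo completion, if and only if its tensor powers interpolate the operators of rank one with at most exponentially growing constants. The rate of growth equals the distance from the space to the complex scale. Second, a normalized exact interpolation functor is the complex method if and only if it preserves Hilbert spaces and Banach algebras. We also compute the complex norm from the $K$-functional, describe the orbits of large tensor powers, and treat finite-dimensional $n$-tuples.

*Key words and phrases.* Banach couple, complex interpolation, inverse problem, operator of rank one, tensor power.

*Mathematics Subject Classification.* Primary 46B70; Secondary 46M35, 46M05.

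## Introduction

This paper shows that Calderón's complex method [9] is determined by its interpolation properties. The question is an inverse problem of the kind begun by Aronszajn and Gagliardo [1]. Veselova and Tikhonov [26] proved that a Banach couple can be recovered from the collection of its interpolation spaces, and that operators of rank one suffice for this. One then wants to recognize, inside that collection, the spaces produced by the two classical methods. For the real method this is done by the theorem of Brudnyĭ and Krugljak [8]: its spaces are the $K$-monotone ones. For the complex method we know of no such criterion; compare the discussion in [14, §1]. Janson [19] described the method by extremal functors, but there the analytic functions are built into the generating couple.

We give a criterion, again in terms of operators of rank one. Let $Z$ be an intermediate space of a regular couple $(X_0,X_1)$, and let $\rho_m(Z)$ be its interpolation constant for the operators of rank one on the $m$th tensor power. Then
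$$\lim_{m\to\infty}\rho_m(Z)^{1/m}=\min_{0\le\theta\le1}\ \|X_\theta\hookrightarrow Z\|\,\|Z\hookrightarrow\widetilde X_\theta\|,$$
where $X_\theta=[X_0,X_1]_\theta$ and $\widetilde X_\theta$ is its Gagliardo completion (Theorem 2.3). This is a converse to Calderón's multilinear interpolation theorem.

We then solve the corresponding problem for methods. The complex methods are the only normalized exact interpolation functors that take Hilbert couples to Hilbert spaces and couples of Banach algebras to Banach algebras (Theorem 3.7). Up to equivalence of norms, they are also the only ones that satisfy the bilinear theorem and the duality theorem (Corollary 3.4). Here uniqueness is again up to Gagliardo completion. Over the real field the hypotheses of Theorem 3.7 leave only the two endpoint functors. Earlier work on multilinear interpolation, such as [7] and [20], concerns particular classes of functors.

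Spaces are treated in Section 2 and methods in Section 3. Section 4 expresses the complex norm through the $K$-functional, and shows that the complex norms govern the orbits of large tensor powers in all regular couples. Section 5 deals with more than two norms. Passing to tensor powers in order to remove a polynomial loss is an old device. Its closest earlier uses known to us are the characterization of the $\ell_p$ norms by Aubrun and Nechita [3], and that of the weighted geometric means of two positive matrices by Frenkel, Mosonyi, Vrana and Weiner [18].

## 1. Notation and Preliminaries

We use the basic facts on interpolation from [6]. Scalars are complex, except in Proposition 3.8. In Sections 1–4 the index $j$ takes the values $0$ and $1$.

For a Banach couple $\vec X=(X_0,X_1)$ put $\Delta=X_0\cap X_1$ and $\Sigma=X_0+X_1$. Apart from dual couples, all couples are nonzero and *regular*, that is, $\Delta$ is dense in both spaces. Recall that Calderón's spaces do not change when $X_j$ is replaced by the closure of $\Delta$ in it. A finite-dimensional couple is thus a pair of norms on one vector space. The dual couple $\vec X^*=(X_0^*,X_1^*)$ has intersection $\Sigma^*$ and sum $\Delta^*$.

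Following [26], we write $\|\varphi\|^Z$ for the norm of a functional $\varphi$ on a space $Z$, and $\alpha(W,Z)$ for the norm of the inclusion $Z\hookrightarrow W$. If $Z\not\subset W$, then $\alpha(W,Z)=\infty$. For $Z=X_\theta$, $0\le\theta\le1$, we write simply $\|x\|_\theta$ and $\|\varphi\|^\theta$.

The *Gagliardo completion* $\widetilde X_\theta$ consists of the $x\in\Sigma$ for which
$$\|x\|_\theta^\sim=\sup\{|\varphi(x)|:\varphi\in\Sigma^*,\ \|\varphi\|^\theta\le1\}$$
is finite. By the bipolar theorem, its unit ball is the closure in $\Sigma$ of $\{x\in\Delta:\|x\|_\theta\le1\}$.

An *exponential polynomial* is a function
$$f(z)=\sum_{k=-N}^Ne^{k\lambda z}a_k,\qquad\lambda>0,\quad N\ge1.$$
If $a_k\in\Delta$, put $\|f\|=\max_j\sup_{t\in\mathbb R}\|f(j+it)\|_j$. If $a_k\in\Sigma^*$, use the norms $\|\cdot\|^j$ instead. The first lemma collects known facts; the periodization in its proof comes from [13].

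**Lemma 1.1.** *Let $0<\theta<1$, $x\in\Delta$ and $\varphi\in\Sigma^*$.*

(a) *$\|x\|_\theta$ is the infimum of $\|f\|$ over the $\Delta$-valued exponential polynomials with $f(\theta)=x$.*

(b) *$\|\varphi\|^\theta$ is the infimum of $\|g\|$ over the $\Sigma^*$-valued exponential polynomials with $g(\theta)=\varphi$.*

(c) *$\|x\|_\theta^\sim=\|x\|_\theta$.*

*Proof.* (a) Multiplying $f$ by $e^{\delta(z-\theta)^2}$ and letting $\delta\downarrow0$ gives $\|x\|_\theta\le\|f\|$.

Conversely, let $\|x\|_\theta<1$. By Stafney's lemma [25, Lemma 2.5], $x=h(\theta)$ for a function $h$ of Calderón's class with $\|h\|<1$ and with values in a finite-dimensional subspace $E\subset\Delta$. After the same multiplication, we may assume that $h$ has Gaussian decay. The function $h_P(z)=\sum_{n\in\mathbb Z}h(z+inP)$ has values in $E$ and period $iP$. As $P\to\infty$, we have $\limsup\|h_P\|<1$ and $h_P(\theta)\to x$. The Fejér means of $h_P$ are exponential polynomials of norm at most $\|h_P\|$, and they converge to $h_P$ at $\theta$. Adding a small constant from $E$ corrects the value at $\theta$. Regularity was not used here.

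(b) By Calderón's duality theorem [9], $X_\theta^*$ is isometrically the upper space $[X_0^*,X_1^*]^\theta$. By Bergh's theorem [5], this space contains $[X_0^*,X_1^*]_\theta$ isometrically. Apply (a) to $\vec X^*$.

(c) An element $\eta\in X_\theta^*$ of norm less than $1$ has the form $G'(\theta)$, where $G$ has norm less than $1$ in the class defining the upper space. The functions $(G(z+is)-G(z))/(is)$ show that $(G(\theta+is)-G(\theta))/(is)$ lies in the unit ball of $[X_0^*,X_1^*]_\theta$. These functionals tend to $\eta$ in $\Delta^*$ as $s\to0$. Since $\Sigma^*$ is dense in $[X_0^*,X_1^*]_\theta$, we get $|\eta(x)|\le\|x\|_\theta^\sim$. Hence $\|x\|_\theta\le\|x\|_\theta^\sim$, and the reverse inequality is clear. ∎

All tensor products below are algebraic. We denote by $\pi_j$ the projective norm on the tensor powers of $(\Delta,\|\cdot\|_j)$, and by $\pi^j$ the projective norm on those of $(\Sigma^*,\|\cdot\|^j)$.

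**Lemma 1.2.** *Let $0\le\theta\le1$, $x\in\Delta$ and $\|x\|_\theta<1$. There is $N$ such that, for every $m$, the tensor $x^{\otimes m}$ is a sum of at most $2Nm+1$ nonzero tensors $u\in\Delta^{\otimes m}$ satisfying*
$$\pi_0(u)^{1-\theta}\pi_1(u)^\theta\le1.$$
*The same holds for $\varphi\in\Sigma^*$ with $\|\varphi\|^\theta<1$ and the norms $\pi^j$.*

*Proof.* For $\theta=0,1$ one term suffices. Otherwise take $f$ as in Lemma 1.1 with $\|f\|<1$, and expand
$$f(z)^{\otimes m}=\sum_{|l|\le Nm}e^{l\lambda(z-\theta)}u_l.$$
Then $x^{\otimes m}=\sum u_l$. On the line $\operatorname{Re}z=j$ the left side has $\pi_j$-norm at most $1$, and hence so do its Fourier coefficients. Thus $\pi_0(u_l)\le e^{l\lambda\theta}$ and $\pi_1(u_l)\le e^{-l\lambda(1-\theta)}$. The proof for $\varphi$ is the same. ∎

Let $\vec X$ and $\vec Y$ be two couples. A *tensor of order $m$ from $\vec X$ to $\vec Y$* is an element
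$$T\in(\Sigma(\vec X)^*)^{\otimes m}\otimes\Delta(\vec Y)^{\otimes m}.$$
It is an operator of finite rank from $\Sigma(\vec X)^{\otimes m}$ to $\Delta(\vec Y)^{\otimes m}$. It is also the $2m$-linear form
$$T(x_1,\dots,x_m;\eta_1,\dots,\eta_m)=\langle T(x_1\otimes\dots\otimes x_m),\eta_1\otimes\dots\otimes\eta_m\rangle.$$
Let $\|T\|_\theta$ be the norm of this form on $(X_\theta)^m\times(Y_\theta^*)^m$. The form is continuous on $\Sigma(\vec X)$ in each $x_i$, so its norm is unchanged if $X_\theta$ is replaced by $\widetilde X_\theta$.

**Lemma 1.3** (cf. [9]). *For $0\le\theta\le1$ and $T\ne0$ we have $\|T\|_\theta\le\|T\|_0^{1-\theta}\|T\|_1^\theta$.*

*Proof.* Let $0<\theta<1$. By density, and by Lemma 1.1(c) applied in one variable at a time, $\|T\|_\theta$ can be computed with $x_i\in\Delta(\vec X)$ and $\eta_i\in\Sigma(\vec Y)^*$. Substitute exponential polynomials for these arguments and apply the three lines theorem. ∎

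## 2. The Inverse Problem for Complex Interpolation Spaces

In this section $Z$ is an intermediate Banach space of $\vec X$, and tensors act from $\vec X$ to $\vec X$. Let $\|T\|_Z$ be the norm of $T$ as a form on $Z^m\times(Z^*)^m$. It is positive when $T\ne0$, because $\Delta$ is dense in $\Sigma$.

Denote by $\kappa_m(Z)\in(0,\infty]$ the best constant in the inequality
$$\|T\|_Z\le C\max\{\|T\|_0,\|T\|_1\}$$
for the tensors of order $m$. Denote by $\rho_m(Z)$ the best constant for those of *rank one*, that is, for $T=\psi\otimes u$ with $\psi\in(\Sigma^*)^{\otimes m}$ and $u\in\Delta^{\otimes m}$. The conditions $\rho_1(Z)<\infty$ and $\rho_1(Z)\le1$ define the classes $\operatorname{R1-Int}$ and $\operatorname{R1-Int}_1$ of [26].

The tensor product of tensors of orders $m$ and $n$ has order $m+n$. It has rank one if both factors do, and
$$\|S\otimes T\|_Z=\|S\|_Z\|T\|_Z.\tag{1}$$
Hence both sequences of constants are supermultiplicative, and we may put
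$$\rho(Z)=\lim_m\rho_m(Z)^{1/m}=\sup_m\rho_m(Z)^{1/m},\qquad\kappa(Z)=\lim_m\kappa_m(Z)^{1/m}=\sup_m\kappa_m(Z)^{1/m}.$$

We begin with the operators of rank one. The first step produces the parameter $\theta$.

**Lemma 2.1.** *Suppose that $\rho=\rho(Z)<\infty$. There is $\theta\in[0,1]$ such that*
$$\|T\|_Z\le\rho^m\|T\|_0^{1-\theta}\|T\|_1^\theta$$
*for every $m$ and every nonzero tensor $T$ of order $m$ and rank one.*

*Proof.* Associate with $T$ the point of $\mathbb R^2$ with coordinates
$$p_j=\log\bigl(\rho^m\|T\|_j/\|T\|_Z\bigr).$$
By (1), the set $S$ of all these points is closed under addition. By the definition of $\rho$, it misses the open quadrant $Q=\{p_0<0,\ p_1<0\}$. So the rational convex combinations of points of $S$ miss $Q$. Since $Q$ is open, the whole convex hull misses it.

Take a nonzero linear functional $\ell$ with $\sup_Q\ell\le\inf_S\ell$. Its coefficients are nonnegative and $\sup_Q\ell=0$. Normalizing, we obtain $(1-\theta)p_0+\theta p_1\ge0$ on $S$. ∎

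**Proposition 2.2.** *With $\theta$ as in Lemma 2.1,*
$$\alpha(Z,X_\theta)\,\alpha(\widetilde X_\theta,Z)\le\rho(Z).$$

*Proof.* Let $x\in\Delta$ and $\varphi\in\Sigma^*$ satisfy $\|x\|_\theta<1$ and $\|\varphi\|^\theta<1$. Decompose $x^{\otimes m}$ and $\varphi^{\otimes m}$ by Lemma 1.2, with a common $N$. Then $\varphi^{\otimes m}\otimes x^{\otimes m}$ is a sum of at most $(2Nm+1)^2$ tensors $\psi\otimes u$. Since $\|\psi\otimes u\|_j\le\pi^j(\psi)\pi_j(u)$, Lemma 2.1 bounds the $Z$-norm of each by $\rho^m$. Therefore
$$(\|x\|_Z\|\varphi\|^Z)^m\le(2Nm+1)^2\rho^m.$$
Taking roots and letting $m\to\infty$ gives $\|x\|_Z\|\varphi\|^Z\le\rho$.

Put
$$a=\sup_{0\ne x\in\Delta}\frac{\|x\|_Z}{\|x\|_\theta},\qquad b=\sup_{0\ne\varphi\in\Sigma^*}\frac{\|\varphi\|^Z}{\|\varphi\|^\theta}.$$
Both numbers are positive, and we have proved that $ab\le\rho$. Since $\Delta$ is dense in $X_\theta$ and $Z$ is complete, $X_\theta\hookrightarrow Z$ with constant $a$. The definition of $\widetilde X_\theta$ gives $\|z\|_\theta^\sim\le b\|z\|_Z$ for all $z\in Z$. ∎

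**Theorem 2.3.** *For every intermediate space $Z$ of a regular Banach couple,*
$$\rho(Z)=\kappa(Z)=\min_{0\le\theta\le1}\alpha(Z,X_\theta)\,\alpha(\widetilde X_\theta,Z).$$

*Proof.* Suppose that $a=\alpha(Z,X_\theta)$ and $b=\alpha(\widetilde X_\theta,Z)$ are finite. Unit vectors of $Z$ have norm at most $b$ in $\widetilde X_\theta$. Unit functionals on $Z$ have norm at most $a$ on $X_\theta$. By Lemma 1.3,
$$\|T\|_Z\le(ab)^m\|T\|_\theta\le(ab)^m\max_j\|T\|_j.$$
So $\rho(Z)\le\kappa(Z)\le ab$. If $\rho(Z)$ is finite, Proposition 2.2 gives a value of $\theta$ with equality. Otherwise all three quantities are infinite. ∎

Together with Lemma 1.1(c), this gives the following.

**Corollary 2.4.** *Suppose that $\Delta$ is dense in $Z$ and that $\|x\|_j^\sim=\|x\|_j$ on $\Delta$ for $j=0,1$. Then:*

(a) *$Z$ equals some $X_\theta$ with an equivalent norm if and only if $\rho_m(Z)\le C^m$ for some $C$ and all $m$;*

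(b) *$Z$ equals some $X_\theta$ with a proportional norm if and only if $\rho_m(Z)\le1$ for all $m$.*

Tensors of all orders are needed, even for Hilbert spaces of dimension three.

**Proposition 2.5.** *There is a three-dimensional Hilbert couple with the following property. For every $m$, some Hilbert norm $Z$ satisfies $\kappa_n(Z)\le1$ for all $n\le m$ and is not proportional to any $X_\theta$.*

*Proof.* For $\zeta\in\mathbb C^2$ let $D_\zeta=\operatorname{diag}(1,e^{\zeta_1},e^{\zeta_2})$. For $w\in\mathbb R^2$ let $H_w$ be $\mathbb C^3$ with the norm $\|D_wx\|_{\ell_2}$. Take $v=(1,\sqrt2)$ and $\vec X=(H_0,H_v)$, so that $X_\theta=H_{\theta v}$.

Let $\gamma(\zeta)=(e^{k\cdot\zeta})_k$, where $k$ runs over the nonzero points of $\{-m,\dots,m\}^2$. Let $Q$ be the convex hull of the points $\gamma(\zeta)$ with $\operatorname{Re}\zeta\in\{0,v\}$. We claim that $\gamma(v/2)$ is an interior point of $Q$. Otherwise, by separation, some nonzero $p(\zeta)=\sum_kc_ke^{k\cdot\zeta}$ satisfies $\operatorname{Re}p(\zeta)\le\operatorname{Re}p(v/2)$ whenever $\operatorname{Re}\zeta\in\{0,v\}$. By the maximum principle in the strip, $p(zv)$ is constant. This is impossible, because the numbers $k\cdot v$ are distinct and nonzero.

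So we can choose $w\notin\mathbb Rv$ with $\gamma(w)\in Q$. Let $T$ have order $n\le m$, and let $x_i,\eta_i$ be Euclidean unit vectors. The function
$$T(D_\zeta^{-1}x_1,\dots,D_\zeta^{-1}x_n;D_\zeta\eta_1,\dots,D_\zeta\eta_n)$$
is an affine function of $\gamma(\zeta)$. Its modulus is at most $\max_j\|T\|_j$ when $\operatorname{Re}\zeta\in\{0,v\}$, and hence also at $\zeta=w$. Take $Z=H_w$. ∎

## 3. The Inverse Problem for Interpolation Methods

By a *method* we mean an exact interpolation functor $F$ on regular couples. Thus $F(\vec X)$ is an intermediate space, with norm $\|\cdot\|_F$, and an operator that is contractive at both endpoints is contractive for the $F$-norms. In particular, a subspace that is the range of a projection contractive in both norms has the same $F$-norm whether it is interpolated alone or inside the whole couple.

Let $\chi(t)$ be the $F$-norm of $1$ when $\mathbb C$ carries the norms $|\cdot|$ and $t|\cdot|$. For the norms $a|\cdot|$ and $b|\cdot|$, the $F$-norm of $1$ is then $a\chi(b/a)$. The function $\chi$ is nondecreasing and $\chi(t)/t$ is nonincreasing. We call $F$

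- *normalized* if $\chi(1)=1$;
- *$C$-multiplicative* if $\|xy\|_F\le C\|x\|_F\|y\|_F$ in every finite-dimensional algebra, unital or not, with two submultiplicative norms;
- *Hilbertian* if it takes every pair of Hilbert norms on a two-dimensional space to a Hilbert norm.

These conditions involve only finite-dimensional couples. The methods $X_\theta$ and $\widetilde X_\theta$ satisfy all three, with $C=1$.

**Lemma 3.1.** *Let $F$ be $C$-multiplicative, and consider finite-dimensional couples.*

(a) *An $m$-linear map that is contractive at both endpoints has norm at most $C^{m-1}$ for the $F$-norms.*

(b) *The function $h(s)=\log(C\chi(e^s))$ is subadditive. The limit $\theta=\lim_{s\to\infty}h(s)/s$ lies in $[0,1]$, and $h(s)\ge\theta s$ for all real $s$.*

(c) *If a nonzero $m$-linear form $\psi$ has norm $\|\psi\|^j$ on $(X_j)^m$, then*
$$|\psi(x,\dots,x)|\le C^m(\|\psi\|^0)^{1-\theta}(\|\psi\|^1)^\theta\|x\|_F^m.$$

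*Proof.* (a) Let $B:X_j\times Y_j\to W_j$ be bilinear and contractive. Give $X_j\oplus_1Y_j\oplus_1W_j$ the product
$$(x,y,w)(x',y',w')=(0,0,B(x,y')).$$
It is associative, since triple products vanish, and both norms are submultiplicative. Each summand is contractively complemented. Hence $\|B(x,y)\|_F\le C\|x\|_F\|y\|_F$.

By induction, $\|x_1\otimes\dots\otimes x_m\|_F\le C^{m-1}\prod\|x_i\|_F$ in the couple of projective tensor products. It remains to linearize the given map.

(b) Part (a) for the multiplication of scalars gives $\chi(st)\le C\chi(s)\chi(t)$. So $h$ is subadditive, nondecreasing and $1$-Lipschitz, and the limit exists in $[0,1]$. Also $h(0)\ge0$. For $s>0$ we have $nh(s)\ge h(ns)$ and $nh(-s)\ge h(0)-h(ns)$. Divide by $n$ and let $n\to\infty$.

(c) Apply (a) with the norms $|\cdot|/\|\psi\|^j$ on the scalars, and use $C\chi(t)\ge t^\theta$. ∎

We call this $\theta$ the *exponent* of $F$.

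**Lemma 3.2.** *Let $F$ be a method and $0\le\theta\le1$.*

(a) *If $\|x\|_F\le a\|x\|_\theta$ in all finite-dimensional couples, then $\alpha(F(\vec X),X_\theta)\le a$ for every $\vec X$.*

(b) *If $\|x\|_\theta\le b\|x\|_F$ in all finite-dimensional couples, then $\alpha(\widetilde X_\theta,F(\vec X))\le b$ for every $\vec X$.*

*Proof.* (a) Let $x\in\Delta$ and $\|x\|_\theta<1$. There is a finite-dimensional $E\subset\Delta$ such that $x$ has norm less than $1$ in $[E_0,E_1]_\theta$, where $E_j$ carries the norm of $X_j$. This follows from Lemma 1.1(a), and is trivial at the endpoints. The inclusion of $\vec E$ in $\vec X$ gives $\|x\|_F\le a$. Now use the density of $\Delta$ in $X_\theta$.

(b) Let $\varphi\in\Sigma^*$ and $\|\varphi\|^\theta<1$. Choose a finite-dimensional $E\subset\Sigma^*$ in the same way, by Lemma 1.1(b). The evaluation map $q:\Sigma\to E^*$ is contractive from $X_j$ to $E_j^*$. For $x\in F(\vec X)$ we get
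$$|\varphi(x)|\le\|qx\|_\theta\le b\|qx\|_F\le b\|x\|_F.\qquad∎$$

**Theorem 3.3.** *If $F$ is a $C$-multiplicative method with exponent $\theta$, then $F(\vec X)\hookrightarrow\widetilde X_\theta$ with constant at most $C$, for every $\vec X$. Thus $\widetilde X_\theta$ is the largest multiplicative method with exponent $\theta$.*

*Proof.* By Lemma 3.2(b) we may assume that $\vec X$ is finite-dimensional. Let $\|\varphi\|^\theta<1$. Decompose $\varphi^{\otimes m}$ by Lemma 1.2 and apply Lemma 3.1(c) to each term. This gives
$$|\varphi(x)|^m\le(2Nm+1)C^m\|x\|_F^m.$$
Hence $|\varphi(x)|\le C\|x\|_F$, and so $\|x\|_\theta\le C\|x\|_F$. ∎

**Corollary 3.4.** *Let $F$ be $C$-multiplicative with exponent $\theta$. Suppose that*
$$\|\varphi\|_{F(\vec X^*)}\le D\|\varphi\|_{F(\vec X)^*}\tag{2}$$
*in all finite-dimensional couples. Then $X_\theta\hookrightarrow F(\vec X)\hookrightarrow\widetilde X_\theta$ for every $\vec X$, with constants at most $CD$ and $C$.*

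*Proof.* In a finite-dimensional couple, Theorem 3.3 for $\vec X^*$ and (2) give $\|\varphi\|^\theta\le CD\|\varphi\|_{F(\vec X)^*}$. By duality, $\|x\|_F\le CD\|x\|_\theta$. Apply Lemma 3.2(a) and Theorem 3.3. ∎

*Remark.* An interpolation functor with a uniform interpolation constant becomes exact after an equivalent renorming. So the last two results apply to such functors as well, with other constants.

We now replace duality by the condition on Hilbert spaces. For a given $\theta$ and $\tau>0$, let $\vec L_\tau$ be the two-dimensional couple with norms
$$\|(a,b)\|_j=\max\{e^{-\tau(j-\theta)}|a|,\ e^{\tau(j-\theta)}|b|\}.$$

**Lemma 3.5.** *Let $F$ be normalized, $1$-multiplicative and Hilbertian, with exponent $\theta$. Then $\chi(t)=t^\theta$, and*
$$\|(1,1)\|_{F(\vec L_\tau)}\le1\quad\text{for all }\tau>0.\tag{3}$$

*Proof.* Consider the norms $(v_j^2|a|^2+w_j^2|b|^2)^{1/2}$. The map $(a,b)\mapsto(a,-b)$ is an isometry of the $F$-norm, so the axes are orthogonal for that norm. They are also contractively complemented. Therefore
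$$\|(a,b)\|_F^2=v_0^2\chi(v_1/v_0)^2|a|^2+w_0^2\chi(w_1/w_0)^2|b|^2.\tag{4}$$

Take $v_0=w_0=1$, $v_1=e^s$, $w_1=e^{-s}$ and $\xi=(1,1)/\sqrt2$. A normalized method satisfies $\|\xi\|_F\le\max_j\|\xi\|_j$. So (4) gives
$$e^{h(s)+h(-s)}\le\tfrac12\bigl(e^{2h(s)}+e^{2h(-s)}\bigr)\le\cosh2s.$$
By Lemma 3.1(b),
$$\theta s\le h(s)\le nh(s/n)\le n\log\cosh(2s/n)-nh(-s/n)\le n\log\cosh(2s/n)+\theta s.$$
Letting $n\to\infty$ proves that $\chi(t)=t^\theta$.

Next let $\vec H$ be the Hilbert couple with $v_j=e^{-\tau(j-\theta)/2}$ and $w_j=1/v_j$. By (4), $\|\xi\|_{F(\vec H)}=1$. For $n\ge2$ consider the homogeneous polynomial
$$P(a,b)=2^n\bigl(a^{n+1}b^{n-1},\ a^{n-1}b^{n+1}\bigr).$$
We have $P(\xi)=(1,1)$. At each endpoint, the norm of $P$ from $\vec H$ to $\vec L_\tau$ is
$$c_n=\max_{|a|^2+|b|^2\le1}2^n|a|^{n+1}|b|^{n-1}=(1+1/n)^{(n+1)/2}(1-1/n)^{(n-1)/2}.$$
By Banach's theorem [4], a symmetric multilinear map on a real or complex Hilbert space has the same norm as its polynomial. Lemma 3.1(a) therefore gives $\|(1,1)\|_F\le c_n$. Finally, $c_n\to1$. ∎

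**Lemma 3.6.** *Let $0<\theta<1$, and let $F$ be $1$-multiplicative and satisfy (3). Then $\|x\|_F\le\|x\|_\theta$ in all finite-dimensional couples.*

*Proof.* Let $\|x\|_\theta<1$. By Lemma 1.1, $x=\sum_{|k|\le N}x_k$, where $f(z)=\sum e^{2k\tau(z-\theta)}x_k$ satisfies $\|f\|<1$ for some $\tau>0$. Put
$$P(a,b)=\sum_{k=-N}^Na^{N+k}b^{N-k}x_k.$$
Then $P(1,1)=x$. If $|a|=e^{\tau(j-\theta)}$ and $|b|=e^{-\tau(j-\theta)}$, then $P(a,b)=(ab)^Nf(j+it)$ for some real $t$, and $|ab|=1$. By the maximum principle, $P$ has norm at most $1$ from $\vec L_\tau$ to $\vec X$ at each endpoint.

We claim that the symmetric $2N$-linear map $B$ associated with $P$ also has norm at most $1$. After rescaling the coordinates and composing with a functional, we may assume that $B$ is a scalar form on $\ell_\infty^2$. Its norm is attained at vectors $(\zeta_i,1)$ with $|\zeta_i|=1$. The function $B((\zeta_1,1),\dots,(\zeta_{2N},1))$ is symmetric, and affine in each $\zeta_i$. The Grace–Walsh–Szegő theorem [23, §3.4] says that every value of such a function on the closed unit polydisc is also taken on the diagonal of that polydisc. There it equals $P(\zeta,1)$, which proves the claim.

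Lemma 3.1(a) and (3) now give $\|x\|_F\le\|(1,1)\|_F^{2N}\le1$. ∎

**Theorem 3.7.** *For a normalized method $F$ the following are equivalent:*

(i) *$F$ is $1$-multiplicative and Hilbertian;*

(ii) *$F$ is $1$-multiplicative and $F(\vec X^*)=F(\vec X)^*$ isometrically in all finite-dimensional couples;*

(iii) *there is $\theta\in[0,1]$ such that $X_\theta\hookrightarrow F(\vec X)\hookrightarrow\widetilde X_\theta$ contractively for every $\vec X$.*

*If they hold with $0<\theta<1$, the closure of $\Delta$ in $F(\vec X)$ is $[X_0,X_1]_\theta$, with the same norm.*

*Proof.* Under (iii), $F$ is the complex method on finite-dimensional couples, so (i) and (ii) hold. Corollary 3.4 shows that (ii) implies (iii).

Assume (i). Theorem 3.3 gives the second inclusion in (iii). By Lemma 3.2(a), it remains to prove $\|x\|_F\le\|x\|_\theta$ in finite dimensions. For $0<\theta<1$ this follows from Lemmas 3.5 and 3.6. For $\theta=0,1$ it follows from $\chi(t)=t^\theta$, applied to the line through $x$. The last assertion follows from Lemma 1.1(c). ∎

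*Remark.* Neither half of (i) can be dropped. The norm $\inf\sum\|x_i\|_0^{1-\theta}\|x_i\|_1^\theta$, taken over the decompositions $x=\sum x_i$, makes the real method $(\theta,1)$ normalized and $1$-multiplicative. The real method $(\theta,2)$ is Hilbertian when defined by the quadratic $K$-functional.

Condition (i) makes sense for real spaces too. There it has only trivial solutions. The reason is the classical failure of M. Riesz's convexity theorem for real matrices from $\ell_\infty$ to $\ell_1$.

**Proposition 3.8.** *Over the real field, let $F$ be normalized, $1$-multiplicative and Hilbertian. Then there is $j\in\{0,1\}$ such that $F(\vec X)=X_j$ for all finite-dimensional couples.*

*Proof.* Lemmas 3.1 and 3.5 hold over $\mathbb R$ with the same proofs. If the exponent is $j\in\{0,1\}$, then $\chi(t)=t^j$ gives $\|x\|_F\le\|x\|_j$, and Lemma 3.1(c) with $m=1$ gives the reverse inequality. Suppose that $0<\theta<1$.

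Consider the norms $v_j|a|+w_j|b|$ on $\mathbb R^2$, and put $v=v_0^{1-\theta}v_1^\theta$, $w=w_0^{1-\theta}w_1^\theta$. The $m$-linear form $\sum_{|S|=k}\prod_{i\in S}a_i\prod_{i\notin S}b_i$ has endpoint norms $v_j^{-k}w_j^{k-m}$. Lemma 3.1(c) gives $\binom mk|va|^k|wb|^{m-k}\le\|(a,b)\|_F^m$. Summing over $k$, taking roots and letting $m\to\infty$, we obtain
$$v|a|+w|b|\le\|(a,b)\|_F.\tag{5}$$

For $s\ge0$ the matrix
$$A(s)=\begin{pmatrix}e^s&1\\1&-e^{-s}\end{pmatrix}$$
has norm $n(s)=2+2\sinh s$ from real $\ell_\infty^2$ to $\ell_1^2$, attained at $(1,1)$. Let $D_j=\operatorname{diag}(e^{(j-\theta)/4},e^{-(j-\theta)/4})$. Then $D_jA(\theta/2)D_j=A(j/2)$. So $A(\theta/2)$ is a contraction from $\vec L_{1/4}$ to the couple with norms $\|D_jy\|_{\ell_1}/n(j/2)$. By (3) and (5),
$$n(\theta/2)\le n(0)^{1-\theta}n(1/2)^\theta.$$
This is false, because $(\log n)''=(\sinh s-1)/(1+\sinh s)^2<0$ on $[0,1/2]$. ∎

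## 4. The $K$-Functional and the Orbits of Tensor Powers

Fix $x\in\Delta\setminus\{0\}$. For $t>0$ put
$$K_m(t,x)=\inf\{\pi_0(a)+t\pi_1(b):x^{\otimes m}=a+b,\ a,b\in\Delta^{\otimes m}\},$$
$$k_m(t)=\sup\{|\psi(x^{\otimes m})|:\psi\in(\Sigma^*)^{\otimes m},\ \pi^0(\psi)\le1,\ \pi^1(\psi)\le t\}.$$
Let $K(t,x^{\otimes m})$ be defined like $K_m$, with each $\pi_j$ replaced by any norm between the injective norm and $\pi_j$. For $0<\theta<1$ we have
$$0<k_m(t)\le K(t,x^{\otimes m})\le K_m(t,x)\le t^\theta\|x\|_\theta^m.\tag{6}$$
For the last inequality, apply the three lines theorem to $f(z)^{\otimes m}$, with $f$ as in Lemma 1.1, in the seminorm given by the projective $K$-functional.

**Lemma 4.1.** *The limit $k(s)=\lim_m\frac1m\log k_m(e^{ms})$ exists and equals the supremum over $m$. It is nondecreasing in $s$. Moreover,*
$$\sup_s\,(k(s)-\theta s)=\log\|x\|_\theta\quad(0<\theta<1),\qquad k(s)=\inf_{0<\theta<1}(\theta s+\log\|x\|_\theta).$$

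*Proof.* Tensor products of functionals give $k_{m+n}(tt')\ge k_m(t)k_n(t')$. So the limit exists and equals the supremum, and it is finite by (6). The same inequality with $m=n$ shows that $k$ is midpoint concave. Since $k_m(t)$ is nondecreasing and $k_m(t)/t$ is nonincreasing, $k$ is nondecreasing and $1$-Lipschitz. Hence it is concave.

Put $k^*(\theta)=\sup_s(k(s)-\theta s)$, and let $0<\theta<1$. By (6), $k^*(\theta)\le\log\|x\|_\theta$. For a nonzero $\psi$, put $t=\pi^1(\psi)/\pi^0(\psi)$. Then
$$|\psi(x^{\otimes m})|\le\pi^0(\psi)k_m(t)\le\pi^0(\psi)^{1-\theta}\pi^1(\psi)^\theta e^{mk^*(\theta)}.$$
If $\|\varphi\|^\theta<1$, Lemma 1.2 now gives $|\varphi(x)|^m\le(2Nm+1)e^{mk^*(\theta)}$. By Lemma 1.1(c), $\log\|x\|_\theta\le k^*(\theta)$. This proves the first formula.

Given $s$, let $\eta\in[0,1]$ be the slope of a supporting line of $k$ at $s$. Then $k(s)=\eta s+k^*(\eta)$. The function $k^*$ is convex and finite at $\eta$, so $\limsup k^*(\theta)\le k^*(\eta)$ as $\theta\to\eta$ within $(0,1)$. This gives the inequality $\ge$ in the second formula. The other inequality follows from (6). ∎

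The lemma and (6) give a formula for the complex norm in which no analytic function appears.

**Theorem 4.2.** *For $x\in\Delta$, $t>0$ and $0<\theta<1$,*
$$\lim_{m\to\infty}K(t^m,x^{\otimes m})^{1/m}=\inf_{0<\eta<1}t^\eta\|x\|_\eta,$$
$$\|x\|_{[X_0,X_1]_\theta}=\lim_{m\to\infty}\Bigl(\sup_{r>0}r^{-\theta}K(r,x^{\otimes m})\Bigr)^{1/m}.$$

*Remark.* For the $L_1$ spaces of two equivalent probability measures and $x=1$, the first formula is Chernoff's theorem [10]. For finite-dimensional couples, the formulas are close to two results of Kähler geometry: the envelope formula of Darvas and Rubinstein [15], and the approximation of geodesics by Phong and Sturm [21].

The orbit problem asks when an operator between two couples can take a given $x$ to a given $y$. For large tensor powers it has the same answer in all regular couples. Let $\omega_m(x,y)$ be the infimum of $\max_j\|T\|_j$ over the tensors $T$ of order $m$ from $\vec X$ to $\vec Y$ with $Tx^{\otimes m}=y^{\otimes m}$.

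**Theorem 4.3.** *For nonzero $x\in\Delta(\vec X)$ and $y\in\Delta(\vec Y)$,*
$$\lim_{m\to\infty}\omega_m(x,y)^{1/m}=M,\qquad\text{where}\quad M=\sup_{0\le\theta\le1}\frac{\|y\|_\theta}{\|x\|_\theta^\sim}.$$
*If $M<1$, then for all large $m$ there is an operator of finite rank that takes $x^{\otimes m}$ to $y^{\otimes m}$ and is contractive at both endpoints, even from the injective to the projective tensor powers.*

*Proof.* If $Tx^{\otimes m}=y^{\otimes m}$, then $T(x,\dots,x;\eta,\dots,\eta)=\eta(y)^m$. So Lemma 1.3 gives $\omega_m\ge M^m$.

For the converse we sum operators of rank one, in the manner of Cwikel [12]. Note that $M$ is finite, and fix $\varepsilon>0$. Put
$$s_l=l\varepsilon,\qquad t_l=e^{ms_l},\qquad c_l=M^me^{m(k(s_l)+\varepsilon)},$$
where $k$ is the function of Lemma 4.1 for $x$. We have $e^{k(s)}\ge k_1(e^s)$. Also $k_1(t)\to\|x\|_0^\sim$ as $t\to\infty$, and $k_1(t)/t\to\|x\|_1^\sim$ as $t\to0$. So there is a positive integer $L$, independent of $m$, with
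$$\|y\|_0^m\le c_L,\qquad t_{-L}\|y\|_1^m\le c_{-L}.$$
By (6) for $y$, Lemma 1.1(c) and Lemma 4.1, $K_m(t_l,y)<c_l$ for every $l$. Hence there are decompositions
$$y^{\otimes m}=a_l+b_l,\qquad\pi_0(a_l)+t_l\pi_1(b_l)\le c_l\qquad(|l|\le L),$$
with $a_{-L}=0$ and $b_L=0$.

For $-L<l\le L$ put $u_l=a_l-a_{l-1}=b_{l-1}-b_l$. Then
$$\sum_lu_l=y^{\otimes m},\qquad\pi_0(u_l)\le2c_l,\qquad t_l\pi_1(u_l)\le2e^{m\varepsilon}c_l.$$
For large $m$, Lemma 4.1 supplies $\psi_l$ with $\pi^0(\psi_l)\le1$, $\pi^1(\psi_l)\le t_l$ and $\psi_l(x^{\otimes m})\ge e^{m(k(s_l)-\varepsilon)}$. The operator
$$T=\sum_{-L<l\le L}\frac{\psi_l\otimes u_l}{\psi_l(x^{\otimes m})}$$
takes $x^{\otimes m}$ to $y^{\otimes m}$. At each endpoint, its norm from the injective to the projective power is at most $4Le^{3m\varepsilon}M^m$. That norm dominates $\|T\|_j$, and $\varepsilon$ was arbitrary. ∎

*Remark.* The model for this theorem is the description of majorization between large tensor powers by $\ell_p$ norms [2].

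## 5. The Inverse Problem for More Than Two Norms

Let $X_1,\dots,X_n$ be norms on a finite-dimensional space $V$. Give the circle $\mathbb T$ its normalized measure. For a measurable map $\sigma:\mathbb T\to\{1,\dots,n\}$, Coifman, Cwikel, Rochberg, Sagher and Weiss [11] define a space $X_\sigma$ by
$$\|x\|_\sigma=\inf\Bigl\{\operatorname*{ess\,sup}_{\zeta\in\mathbb T}\|f(\zeta)\|_{\sigma(\zeta)}:f\in H^\infty(V),\ f(0)=x\Bigr\}.$$
They prove that the dual norm is obtained from the dual norms by the same formula. By the maximum principle, $\|T\|_\sigma\le\max_j\|T\|_j$ for every tensor $T$. For a norm $Z$ on $V$, define $\kappa(Z)$ as in Section 2, with the maximum over all $n$ norms.

For a fixed $\sigma$, the connection between $X_\sigma$ and polynomial hulls is known [24]. Our task is to find $\sigma$. We use two results.

(P1) [16] For every finite-dimensional complex normed space and $\varepsilon>0$ there is $c$ such that, for all $m$, the norm of a symmetric $m$-linear form is at most $c(1+\varepsilon)^m$ times the norm of its polynomial.

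(P2) [22] Let $p$ belong to the polynomial hull of a compact set $K\subset\mathbb C^d$, and let $B$ be an open ball containing $K$. For every neighbourhood $U$ of $K$ and $\varepsilon>0$, there is a holomorphic map $g$ of the closed disc into $B$ with $g(0)=p$ and $g(\zeta)\in U$ outside a subset of $\mathbb T$ of measure less than $\varepsilon$.

**Theorem 5.1.** *For every norm $Z$ on $V$,*
$$\kappa(Z)=\inf_\sigma\alpha(Z,X_\sigma)\,\alpha(X_\sigma,Z).$$

*Proof.* The inequality $\le$ is proved as in Theorem 2.3. In particular, $\kappa=\kappa(Z)$ is finite.

Take operators $A_1,\dots,A_r$ on $V$ of rank one and $Z$-norm one. Let $R_j$ be the set of operators of rank at most one and $X_j$-norm at most one. We claim that $p=(A_1/\kappa,\dots,A_r/\kappa)$ lies in the polynomial hull of
$$K=\bigcup_j(R_j)^r\subset\operatorname{End}(V)^r.$$

Let $P$ be a polynomial that is homogeneous of degree $m_i$ in the $i$th operator, and let $m=\sum m_i$. Polarize $P(\eta_1\otimes y_1,\dots,\eta_r\otimes y_r)$ in each of the $2r$ variables $y_i,\eta_i$ in turn. By (P1), this gives a tensor $T$ of order $m$ with
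$$\|T\|_j\le c(1+\varepsilon)^{2m}\sup_K|P|,$$
where $c\ge1$ does not depend on $P$. Since $|P(p)|\le\kappa^{-m}\|T\|_Z$, the same bound holds for $|P(p)|$.

An arbitrary polynomial $P$ of degree $m$ is a sum of at most $(m+1)^r$ such parts. Each part is bounded on $K$ by $\sup_K|P|$, because $K$ is invariant under rotation of each variable. Thus
$$|P(p)|\le c(m+1)^r(1+\varepsilon)^{2m}\sup_K|P|.$$
Applying this to the powers of $P$, taking roots, and then letting $\varepsilon\to0$ proves the claim.

Now use (P2) with
$$U=\bigcup_j\{(B_1,\dots,B_r):\max_i\|B_i\|_j<1+\varepsilon\}.$$
The components of the resulting map satisfy $\|g_i(\zeta)\|_j\le R$ for all $i$ and $j$, where $R\ge1$ is independent of $\varepsilon$. Let $\sigma(\zeta)$ be the first $j$ that witnesses $g(\zeta)\in U$, and put $\sigma(\zeta)=1$ if there is none. Let $w$ be the outer function whose modulus is $1+\varepsilon$ where $g\in U$ and $R$ elsewhere. Applying $g_i/w$ to the functions $f$ in the definition of $X_\sigma$ gives
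$$\|A_i\|_\sigma\le\kappa|w(0)|\le\kappa(1+\varepsilon)R^\varepsilon.$$

The norms $X_\sigma$ are equivalent to $Z$ uniformly in $\sigma$. Choose the $A_i$ as a fine net among the operators of rank one and $Z$-norm one, and then take $\varepsilon$ small. We obtain maps $\sigma$ for which
$$\sup\{\|x\|_\sigma\|\varphi\|^\sigma:\|x\|_Z=\|\varphi\|^Z=1\}$$
exceeds $\kappa$ by as little as we please. This supremum equals $\alpha(X_\sigma,Z)\alpha(Z,X_\sigma)$. ∎

The definitions of Section 3 and the proof of Lemma 3.1(a) extend to $n$-tuples.

**Corollary 5.2.** *A normalized method on finite-dimensional $n$-tuples is $1$-multiplicative and isometrically self-dual if and only if it is a pointwise limit of a net of the methods $\vec X\mapsto X_\sigma$.*

*Proof.* The methods $X_\sigma$ have these properties, and the properties pass to limits.

Conversely, Lemma 3.1(a), normalization and self-duality give $\kappa(F(\vec X))\le1$ for every tuple. Given finitely many tuples, apply Theorem 5.1 to their $\ell_1$-sum together with the tuple $(\mathbb C,\dots,\mathbb C)$. For a suitable $\sigma$, the ratio $\|x\|_F/\|x\|_\sigma$ varies by a factor of at most $1+\varepsilon$. It equals $1$ on the summand $\mathbb C$. So it lies between $(1+\varepsilon)^{-1}$ and $1+\varepsilon$ on each of the given tuples. ∎

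**Concluding Remarks and Unsolved Problems.**

1. The Gagliardo completion cannot be removed from Theorems 2.3 and 3.7. The lower space $X_\theta$, the upper space $[X_0,X_1]^\theta$ and $\widetilde X_\theta$ all satisfy the conditions. Egert, Kosmala and Lauterbach [17] have recently shown that even the last two can differ.

2. Section 5 is finite-dimensional. We do not know the right form of Theorem 5.1 for three infinite-dimensional spaces.

3. We do not know whether multiplicativity can be replaced by a linear condition. For instance, is a normalized method that commutes with $\ell_1$-sums and $\ell_\infty$-sums of couples necessarily a complex method on finite-dimensional couples?

## References

1. N. Aronszajn and E. Gagliardo, *Interpolation spaces and interpolation methods*, Ann. Mat. Pura Appl. **68** (1965), 51–117.
2. G. Aubrun and I. Nechita, *Catalytic majorization and $\ell_p$ norms*, Comm. Math. Phys. **278** (2008), 133–144.
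3. G. Aubrun and I. Nechita, *The multiplicative property characterizes $\ell_p$ and $L_p$ norms*, Confluentes Math. **3** (2011), 637–647.
4. S. Banach, *Über homogene Polynome in $(L^2)$*, Studia Math. **7** (1938), 36–44.
5. J. Bergh, *On the relation between the two complex methods of interpolation*, Indiana Univ. Math. J. **28** (1979), 775–778.
6. J. Bergh and J. Löfström, *Interpolation Spaces. An Introduction*, Springer, 1976.
7. A. Blanco, S. Kaijser and T. J. Ransford, *Real interpolation of Banach algebras and factorization of weakly compact homomorphisms*, J. Funct. Anal. **217** (2004), 126–141.
8. Yu. A. Brudnyĭ and N. Ya. Krugljak, *Interpolation Functors and Interpolation Spaces*, Vol. I, North-Holland, 1991.
9. A. P. Calderón, *Intermediate spaces and interpolation, the complex method*, Studia Math. **24** (1964), 113–190.
10. H. Chernoff, *A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations*, Ann. Math. Statist. **23** (1952), 493–507.
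11. R. R. Coifman, M. Cwikel, R. Rochberg, Y. Sagher and G. Weiss, *A theory of complex interpolation for families of Banach spaces*, Adv. Math. **43** (1982), 203–229.
12. M. Cwikel, *Monotonicity properties of interpolation spaces*, Ark. Mat. **14** (1976), 213–236.
13. M. Cwikel, *Complex interpolation spaces, a discrete definition and reiteration*, Indiana Univ. Math. J. **27** (1978), 1005–1009.
14. M. Cwikel and R. Rochberg, *Nigel Kalton and complex interpolation of compact operators*, arXiv:1410.4527.
15. T. Darvas and Y. A. Rubinstein, *Kiselman's principle, the Dirichlet problem for the Monge–Ampère equation, and rooftop obstacle problems*, J. Math. Soc. Japan **68** (2016), 773–796.
16. V. Dimant, D. Galicer and J. T. Rodríguez, *The polarization constant of finite dimensional complex spaces is one*, Math. Proc. Cambridge Philos. Soc. **172** (2022), 105–123.
17. M. Egert, B. W. Kosmala and S. T. Lauterbach, *The upper complex method of interpolation is not the Gagliardo closure of the lower one*, arXiv:2612.02060.
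18. P. E. Frenkel, M. Mosonyi, P. Vrana and M. Weiner, *Error bounds for composite quantum hypothesis testing and a new characterization of the weighted Kubo–Ando geometric means*, preprint, 2025.
19. S. Janson, *Minimal and maximal methods of interpolation*, J. Funct. Anal. **44** (1981), 50–73.
20. S. Janson, *On interpolation of multi-linear operators*, Function Spaces and Applications, Lecture Notes in Math. 1302, Springer, 1988, 290–302.
21. D. H. Phong and J. Sturm, *The Monge–Ampère operator and geodesics in the space of Kähler potentials*, Invent. Math. **166** (2006), 125–149.
22. E. A. Poletsky, *Holomorphic currents*, Indiana Univ. Math. J. **42** (1993), 85–144.
23. Q. I. Rahman and G. Schmeisser, *Analytic Theory of Polynomials*, Oxford University Press, 2002.
24. Z. Słodkowski, *Polynomial hulls with convex sections and interpolating spaces*, Proc. Amer. Math. Soc. **96** (1986), 255–260.
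25. J. D. Stafney, *The spectrum of an operator on an interpolation space*, Trans. Amer. Math. Soc. **144** (1969), 333–349.
26. L. V. Veselova and O. E. Tikhonov, *The uniqueness of the solution to inverse interpolation problems*, arXiv preprint, February 1999.
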